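\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Bpa}{B^p_\alpha(\mu)}
\newcommand{\Hpb}{H^p_\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\demo}[1]{\par\smallskip\noindent{\bf #1:}}
\newcommand{\qed}{\ \hfill\mbox{$\square$}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A holomorphic Whitney kernel for boundary interpolation
in Hardy-Sobolev spaces of the unit ball of $\cc^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gudayol's interpolation theorem for Hardy-Sobolev
spaces on closed subsets of the unit sphere of $\cc^n$. We first obtain the
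restriction to a Besov space of jets from Cauchy's estimates and the
admissible maximal theorem. We then show that Bergman's formula, applied to
a negative power of a holomorphic distance function, yields a holomorphic
partition of unity. The extension of a jet is the mean of its Taylor
polynomials against this partition, and no $\overline\partial$ equation has
to be solved.
\end{abstract}

\section{Introduction}

This work is about the interpolation of jets, given on a closed subset $E$
of the unit sphere of $\cc^n$, by functions in a Hardy-Sobolev space of the
ball. Our purpose is to give a simple and self-contained proof of the
theorem of Gudayol \cite{Gud} on this problem, in its full generality.

In the disk, the subject goes back to the theorem of Rudin and Carleson.
Dynkin \cite{Dyn80} and Bruna \cite{Bru} showed that the boundary
interpolation sets for the H\"older classes are those having holes at every
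scale. Later Dynkin \cite{Dyn84} treated functions with derivative in
$H^1$, whose traces form a Besov space built on a doubling measure. For
$n>1$, Nagel \cite{Nag} studied subsets of complex-tangential manifolds,
and Chaumat and Chollet \cite{CC} sets of small dimension. Bruna and Ortega
dealt with H\"older classes in \cite{BO86}, and with Hardy-Sobolev spaces
along manifolds in \cite{BO97}.

Gudayol removed the assumption that $E$ is small or lies in a manifold. His
main result (theorem 9 in \cite{Gud}) extends every jet in a suitable Besov
space on $E$, provided that some holomorphic function $h$ behaves like the
distance to $E$. It is matched by a restriction theorem (theorem 7 there).
The proof of the extension theorem, which is the only one we know of,
follows the scheme of \cite{BO97}. One builds and estimates a smooth
extension $g$, solves $\overline\partial U=h^{-b}\overline\partial g$ with
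Charpentier's kernels, and then has to estimate the derivatives and the
trace of the correction $h^bU$.

\smallskip

Here there is neither a smooth extension nor a correction. The function
$h^{-b}$ is holomorphic, so it is reproduced by a weighted Bergman formula.
Multiplying that formula by $h(z)^b$ gives
$$
1=\int_B K(z,\zeta)\,dV(\zeta),
$$
with $K$ holomorphic in $z$. With the right choice of formula,
$K(z,\cdot)$ is a bump around $z$ whose width is the distance from $z$ to
$E$, and it has no singularity at the sphere. Moving its mass to $E$ we get
a holomorphic partition of unity $k(z,y)$, $y\in E$, and the extension of a
jet $F$ is
$$
f(z)=\int_E k(z,y)\,T_yF(z)\,d\mu(y),
$$
where $T_yF$ is the Taylor polynomial of $F$ at $y$. From then on the
argument is one of Whitney type.

An operator of this shape was proposed in \cite{Gud2}, precisely in order
to avoid the $\overline\partial$ step, and this is the work closest to
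ours. The kernel there is $(1-\ip zy)^{-q}$ divided by its integral over
$E$, and a lower bound for that integral, with $q$ large, has to be
assumed. What we add is that a suitable kernel exists whenever $h$ does.
The other ingredients are known. Dividing by a power of $h$ and multiplying
back is the device of \cite{BO97} and \cite{Gud}. Trading derivatives for
powers of $1-|\zeta|^2$ in Bergman's formula is standard (see \cite{Zhu},
chapters 1 and 2). Taking means of Taylor polynomials over balls of $E$ is
due to Jonsson and Wallin \cite{JW}.

The extension theorem is proved in sections \ref{skernel} and \ref{sext},
which rely only on the two lemmas of section \ref{stech}. In order to have
the complete description of the traces, we give in section \ref{srest} an
independent short proof of the restriction theorem.

\section{Definitions and statement of results}

\subsection*{The pseudo-metric and the measure}

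Let $B$ be the unit ball of $\cc^n$ and $S$ its boundary, with normalized
measures $V$ and $\sigma$. For $z,\zeta\in\Bbar$ let
$\rho(z,\zeta)=|1-\ip z\zeta|$. Then $1-|z|\le\rho(z,\zeta)\le2$, and
(\cite{Rud}, 5.1.2 and 5.1.4)
$$
\rho(z,\zeta)\le2\bigl(\rho(z,\xi)+\rho(\xi,\zeta)\bigr),\qquad
\sigma\{\xi\in S:\rho(\xi,x)<t\}\approx t^n\quad(x\in S,\ t\le2).
$$
In polar coordinates it follows that
$V\{\zeta\in B:\rho(\zeta,x)<t\}\lesssim t^{n+1}$. The constants implicit
in $\lesssim$ and $\approx$ never depend on points or scales, nor on the
function being restricted or the jet being extended. All radii will be
bounded by a fixed constant, and $\T=\{2,1,\frac12,\frac14,\dots\}$ is the
set of dyadic scales.

Let $E\subset S$ be closed and nonempty. For $z\in\Bbar$ we write
$$
\delta(z)=\min_{y\in E}\rho(z,y),\qquad E(z,t)=\{y\in E:\rho(z,y)<t\}.
$$
Let $\mu$ be a probability measure with support $E$, and put
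$\mu(x,t)=\mu(E(x,t))$. We say that $\mu\in U_s\cap L_d$ if, for $x\in E$
and $0<t\le\tau\le1$,
\begin{equation}\label{UL}
(\tau/t)^d\lesssim\frac{\mu(x,\tau)}{\mu(x,t)}\lesssim(\tau/t)^s .
\end{equation}
By compactness $\mu(x,1)$ is bounded below, so (\ref{UL}) holds in any
bounded range of radii.

\subsection*{The function spaces}

Let $N=\sum z_j\,\partial/\partial z_j$ and $R=I+N$, so that $R^\beta$
multiplies the homogeneous part of degree $j$ of a holomorphic function by
$(1+j)^\beta$. Fix $1\le p<\infty$ and $\beta>0$, and let $\ell=[\beta]+1$.
The Hardy-Sobolev space $\Hpb$ is normed by $\|R^\beta f\|_{H^p}$. For
$0<q<\infty$, the Triebel-Lizorkin space $HF^{p,q}_\beta$ consists of the
holomorphic functions on $B$ with
$$
\|f\|_{p,q,\beta}^p=\int_S\Bigl(\int_0^1(1-r^2)^{(\ell-\beta)q-1}
|R^\ell f(r\xi)|^q\,dr\Bigr)^{p/q}d\sigma(\xi)<\infty .
$$
One has $HF^{p,2}_\beta=\Hpb$, with equivalent norms (see \cite{AB},
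\cite{OF}). We need this only for corollary \ref{cor}.

For $x\in S$ take an orthonormal basis $e_1(x),\dots,e_{n-1}(x)$ of
$x^\perp$, Borel in $x$. The coordinates at $x$ are
$$
w_j(z,x)=\ip z{e_j(x)}\quad(j<n),\qquad w_n(z,x)=1-\ip zx ,
$$
and $D_x^\gamma=\partial^{|\gamma|}/\partial w^\gamma$ denotes
differentiation in these coordinates. The weight of a multiindex is
$\omega(\gamma)=\gamma_n+\frac12(\gamma_1+\dots+\gamma_{n-1})$.

Given $\mu\in U_s\cap L_d$, let
$$
\alpha=\beta-\frac{n-d}p,\qquad \alpha'=\beta-\frac{n-s}p,\qquad
W_t(x)=\frac{t^{n-\beta p}}{\mu(x,t)} .
$$
A jet is a family $F=(F_\gamma)_{\omega(\gamma)<\alpha}$ of functions in
$L^p(\mu)$. We assume $\alpha>0$, since otherwise there is nothing to
interpolate. We write $|F|=\sum|F_\gamma|$ and
$$
T_yF(z)=\sum_{\omega(\gamma)<\alpha}\frac{F_\gamma(y)}{\gamma!}
w(z,y)^\gamma,\qquad
\Delta_\gamma(x,y)=F_\gamma(x)-D^\gamma_x(T_yF)(x).
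$$
Note that $\Delta_\gamma(x,x)=0$. The Besov space $\Bpa$ consists of the
jets for which
\begin{equation}\label{norm}
\|F\|^p=\int_E|F|^pd\mu+\sum_{\omega(\gamma)<\alpha}\iint_{x\ne y}
\bigl(\rho^{\omega(\gamma)}|\Delta_\gamma(x,y)|\bigr)^p\,
\frac{W_\rho(x)}{\mu(x,\rho)}\,d\mu(x)\,d\mu(y)
\end{equation}
is finite, where $\rho=\rho(x,y)$. As $n-\beta p=d-\alpha p$, the integrand
equals
$|\Delta_\gamma|^p\rho^{\,d-(\alpha-\omega(\gamma))p}\mu(x,\rho)^{-2}$, so
this is the space of \cite{Gud}. As there, a holomorphic function $f$ has
restriction $F$ to $E$ if, for $\mu$-almost every $x$,
$$
\lim_{r\to1}D_x^\gamma f(rx)=F_\gamma(x)\qquad(\omega(\gamma)<\alpha).
$$

Both theorems are proved under the following hypothesis:
\begin{equation}\tag{H}
\begin{array}{l}
\mu\in U_s\cap L_d\ \mbox{ with }\ 0\le d\le s<n,\ \mbox{ and}\\
\mbox{the interval $[\alpha,\alpha']$ contains no integer multiple of
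$\frac12$.}
\end{array}
\end{equation}
Thus there is an integer multiple $\kappa$ of $\frac12$ with
$$
\kappa-\tfrac12<\alpha\le\alpha'<\kappa\le\ell ,
$$
and every weight $\omega(\gamma)$ is either $\le\kappa-\frac12$ or
$\ge\kappa$. The statements in \cite{Gud} assume (H) together with
conditions on the upper and lower dimensions of $E$. Those conditions serve
to produce $\mu$, through the theorem of Vol'berg and Konyagin \cite{VK}
and a refinement of it, and we will not use them.

\subsection*{The restriction theorem}

\begin{theorem}\label{trest}
Assume {\rm (H)}. Then every $f\in\Hpb$ has a restriction $F$ to $E$, and
$\|F\|\lesssim\|f\|_{\Hpb}$.
\end{theorem}

\subsection*{The extension theorem}

\begin{definition}\label{defh}
A holomorphic function $h$ on $B$ is a holomorphic distance function for
$E$ if, on $B$,
$$
|h|\approx\delta,\qquad |N^jh|\lesssim\delta^{1-j}\quad(1\le j\le n+1+\ell).
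$$
\end{definition}

The definition in \cite{Gud} is more demanding, as it asks for the
corresponding bounds on all the derivatives of $h$. Several families of
examples are given there.

\begin{theorem}\label{text}
Assume {\rm (H)}, and that $E$ has a holomorphic distance function. Then
there is a linear operator $F\mapsto f$, from $\Bpa$ to the holomorphic
functions on $B$, such that $f$ has restriction $F$ to $E$ and
$\|f\|_{p,q,\beta}\le C_q\|F\|$ for every $0<q<\infty$.
\end{theorem}

The case $q=1$ is Gudayol's extension theorem. The case $q=2$, together
with theorem \ref{trest}, gives the following.

\begin{corollary}\label{cor}
Under the hypotheses of theorem \ref{text}, restriction to $E$ maps $\Hpb$
onto $\Bpa$ and has a bounded linear right inverse.
\end{corollary}

\section{Technical lemmas}\label{stech}

\begin{lemma}\label{lmu}
Let $x,y\in E$ and $z\in\Bbar$.
\begin{enumerate}
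\item[{\bf (a)}] If $\rho(x,y)\lesssim t\approx\tau$, then
$\mu(x,t)\approx\mu(y,\tau)$.
\item[{\bf (b)}] If $\delta(z)\le t$ and $x\in E(z,4t)$, then
$\mu(E(z,4t))\approx\mu(x,t)$.
\item[{\bf (c)}] If $t\le\tau$, then
$(\tau/t)^{\alpha p}\lesssim W_t(x)/W_\tau(x)\lesssim(\tau/t)^{\alpha'p}$.
In particular $t^{-\alpha p}\lesssim W_t(x)\lesssim t^{-\alpha'p}$.
\end{enumerate}
\end{lemma}

\demo{Proof}
In (a), each of the two balls lies in a fixed dilate of the other, so
(\ref{UL}) applies. In (b), if $x_0\in E$ is nearest to $z$, then
$E(x_0,t)\subset E(z,4t)\subset E(x,16t)$, and we use (a). Part (c) is
(\ref{UL}) multiplied by $(\tau/t)^{\beta p-n}$.\qed

From now on we fix $\varepsilon=(n-s)/2>0$.

\begin{lemma}\label{lholes}
For $x\in E$ and $0<\tau\le t$,
\begin{equation}\label{holes}
\sigma\{\xi\in S:\rho(\xi,x)<t,\ \delta(\xi)<\tau\}\lesssim
t^n(\tau/t)^{n-s}.
\end{equation}
Consequently $\sigma(E)=0$, and
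\begin{equation}\label{aik}
\int_{\rho(\xi,x)<t}\bigl(t/\delta(\xi)\bigr)^\varepsilon d\sigma(\xi)
\lesssim t^n .
\end{equation}
\end{lemma}

\demo{Proof}
Let $G$ be the set in (\ref{holes}). If $\xi\in G$, then
$E(\xi,4\tau)\subset E(x,10t)$, and
$\mu(E(\xi,4\tau))\gtrsim(\tau/t)^s\mu(x,10t)$ by lemma \ref{lmu} and
(\ref{UL}). Integrating over $G$,
$$
\sigma(G)(\tau/t)^s\mu(x,10t)\lesssim
\int_{E(x,10t)}\sigma\{\xi:\rho(\xi,y)<4\tau\}\,d\mu(y)
\lesssim\tau^n\mu(x,10t),
$$
which is (\ref{holes}). Letting $\tau\to0$ gives $\sigma(E)=0$, and summing
over the layers $2^{-j-1}t\le\delta(\xi)<2^{-j}t$, $j\ge0$, gives
(\ref{aik}).\qed

\section{Proof of theorem \ref{trest}}\label{srest}

We will use the polydiscs
$$
\Pi(x,\tau)=\{z\in\cc^n:|w_j(z,x)|\le\sqrt\tau\ \ (j<n),\ \
|w_n(z,x)|\le\tau\}.
$$
By Cauchy's estimates, if $\varphi$ is holomorphic near $\Pi(x,\tau)$, then
$\tau^{\omega(\gamma)}|D^\gamma_x\varphi(x)|\le
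\gamma!\sup_{\Pi(x,\tau)}|\varphi|$. Moreover,
\begin{equation}\label{engulf}
\Pi(x,\rho)\subset\Pi(y,C\rho)\qquad\mbox{if }\rho=\rho(x,y),\quad x,y\in S.
\end{equation}
Indeed, $|x-y|^2\le2\rho$, and a point $z\in\Pi(x,\rho)$ is
$(1-w_n)x+z'$ with $|w_n|\le\rho$, $z'\perp x$ and $|z'|\lesssim\sqrt\rho$.
Hence $|z-y|\lesssim\sqrt\rho$, and
$1-\ip zy=1-\ip xy+w_n\ip xy-\ip{z'}{y-x}=O(\rho)$.

\smallskip

Let $g=R^\beta f$, and for $\xi\in S$ let $Mg(\xi)$ be the supremum of
$|g|$ over the region
$\Gamma(\xi)=\{\zeta\in B:\rho(\zeta,\xi)<25(1-|\zeta|)\}$, which is convex
and contains $0$. Kor\'anyi's maximal theorem (\cite{Rud}, 5.6.5) says that
$\|Mg\|_{L^p(\sigma)}\lesssim\|g\|_{H^p}$. For $x\in E$ and $t\in\T$ define
$$
a_t(x)=t^\beta\inf\{Mg(\xi):\xi\in S,\ \rho(\xi,x)<t\}.
$$
By (\ref{holes}), for a small $\eta>0$ the set
$H_t(x)=\{\xi\in S:\rho(\xi,x)<t,\ \delta(\xi)\ge\eta t\}$ has measure
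$\gtrsim t^n$. Therefore
\begin{equation}\label{carl}
\sum_{t\in\T}\int_Ea_t^pW_t\,d\mu\lesssim
\sum_{t\in\T}\int_E\int_{H_t(x)}(Mg)^pd\sigma\,\frac{d\mu(x)}{\mu(x,t)}
\lesssim\int_S(Mg)^pd\sigma\lesssim\|f\|^p_{\Hpb}.
\end{equation}
The second inequality holds because a given $\xi$ occurs only for the
boundedly many $t\in\T$ with $\eta t\le\delta(\xi)<t$, and for these
$\int_{E(\xi,t)}d\mu(x)/\mu(x,t)\lesssim1$ by lemma \ref{lmu}(b). Since
$W_t\gtrsim t^{-\alpha p}$, we see that
$\|a_t\|_{L^p(\mu)}\lesssim t^\alpha\|f\|_{\Hpb}$, and that
$a_t(x)=O(t^\alpha)$ for almost every $x$.

As in \cite{Gud}, we start from
$f(z)=c_\beta\int_0^1(\log\frac1r)^{\beta-1}g(rz)\,dr$, which is checked on
homogeneous polynomials. We write $f=\sum_{t\in\T}f_t$, where $f_t$ is the
part of this integral over $t/2<1-r\le t$ (so $f_2=0$). Each $f_t$ is
holomorphic for $|z|<1+t/2$. Let $c=1/(2n+4)$. If $z\in\Pi(x,ct)$, then
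$|z|\le1+t/4$. For $r$ in the range of $f_t$ this gives $1-|rz|\ge t/4$,
while $\rho(rz,x)\le2t$. Thus $rz\in\Gamma(\xi)$ whenever $\rho(\xi,x)<t$,
and by convexity
\begin{equation}\label{ft}
|f_t(\lambda z)|\lesssim a_t(x)\qquad(z\in\Pi(x,ct),\ 0\le\lambda\le1).
\end{equation}
By Cauchy's estimates,
$|D^\gamma_xf_t(\lambda x)|\lesssim t^{-\omega(\gamma)}a_t(x)$ for
$\frac12\le\lambda\le1$. For $\omega(\gamma)<\alpha$ this is summable in
$t$, both almost everywhere and in $L^p(\mu)$. By dominated convergence,
$f$ has the restriction $F=\sum_tF^t$, where
$F^t_\gamma(x)=D^\gamma_xf_t(x)$, and
$\int|F|^pd\mu\lesssim\|f\|^p_{\Hpb}$.

\smallskip

It remains to bound the differences. Let $\rho=\rho(x,y)>0$ and
$\omega(\gamma)<\alpha$, and let $\Delta^t_\gamma$ be the differences of
the jet $F^t$. By (\ref{ft}) and (\ref{engulf}), the term of index $\nu$ in
the Taylor series of $f_t$ at $y$ is
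$\lesssim(C\rho/ct)^{\omega(\nu)}a_t(y)$ on $\Pi(x,\rho)$, uniformly in
$\nu$. If $C\rho\le ct/2$, we sum over $\omega(\nu)\ge\kappa$ and get
$|f_t-T_yF^t|\lesssim(\rho/t)^\kappa a_t(y)$ on $\Pi(x,\rho)$. If
$C\rho>ct/2$, we sum over $\omega(\nu)\le\kappa-\frac12$ and get
$|T_yF^t|\lesssim(\rho/t)^{\kappa-1/2}a_t(y)$ on $\Pi(x,\rho)$; in this
case also
$\rho^{\omega(\gamma)}|F^t_\gamma(x)|\lesssim(\rho/t)^{\kappa-1/2}a_t(x)$.
In both cases Cauchy's estimates give
$$
\rho^{\omega(\gamma)}|\Delta^t_\gamma(x,y)|\lesssim
\theta(\rho/t)\bigl(a_t(x)+a_t(y)\bigr),\qquad
\theta(\lambda)=\min\{\lambda^\kappa,\lambda^{\kappa-1/2}\}.
$$
We sum in $t$ and split the double integral in (\ref{norm}) into the sets
$\tau/2<\rho\le\tau$, $\tau\in\T$. There the weight
$W_\rho(x)/\mu(x,\rho)$ is comparable both to $W_\tau(x)/\mu(x,\tau)$ and
to $W_\tau(y)/\mu(y,\tau)$. Integrating first in the variable that does not
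appear, we bound the double integral by a constant times
$$
\int_E\sum_{\tau\in\T}\Bigl(\sum_{t\in\T}\theta(\tau/t)\,
W_\tau^{1/p}a_t\Bigr)^pd\mu .
$$
By lemma \ref{lmu}(c),
$$
\theta(\tau/t)\,W_\tau^{1/p}\lesssim
\min\bigl\{(\tau/t)^{\kappa-\alpha'},(t/\tau)^{\alpha-\kappa+1/2}\bigr\}\,
W_t^{1/p},
$$
and both exponents are positive by (H). Young's inequality for sequences
and (\ref{carl}) finish the proof.\qed

\section{The holomorphic kernel}\label{skernel}

In this section and the next, $h$ is a holomorphic distance function for
$E$, and $b>\beta p$ is a fixed integer.

\begin{lemma}\label{lK}
There is a continuous function $K$ on $B\times B$, holomorphic in the first
variable, such that $\int_BK(z,\zeta)\,dV(\zeta)=1$ and
$$
|N_z^jK(z,\zeta)|\lesssim
\frac{\delta(z)^{b-j}}{\bigl(\delta(z)+\rho(z,\zeta)\bigr)^{n+1+b}}
\qquad(0\le j\le\ell).
$$
\end{lemma}

\demo{Proof}
Let $a=n+1+b$, $m=n+1+\ell$ and $\D=(a+N)(a+1+N)\cdots(a+m-1+N)$. By the
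chain rule and definition \ref{defh},
$|N^j(h^{\pm b})|\lesssim\delta^{\pm b-j}$ for $j\le m$. Hence
$\varphi=\D(h^{-b})$ satisfies $|\varphi|\lesssim\delta^{-b-m}$, and
$(1-|\zeta|^2)^{b+m}\varphi(\zeta)$ is bounded. Bergman's formula
(\cite{Zhu}, theorem 2.2), valid for all holomorphic functions that are
integrable against the weight $(1-|\zeta|^2)^{b+m}$, gives
$$
\varphi(z)=c_1\int_B\varphi(\zeta)
\frac{(1-|\zeta|^2)^{b+m}}{(1-\ip z\zeta)^{a+m}}\,dV(\zeta).
$$
Now $(a+N)(1-\ip z\zeta)^{-a}=a(1-\ip z\zeta)^{-a-1}$. Iterating, $\D$
takes $(1-\ip z\zeta)^{-a}$ to a positive multiple of
$(1-\ip z\zeta)^{-a-m}$. Moreover $\D$ is injective on holomorphic
functions, since it multiplies each homogeneous part by a positive number.
Therefore
$$
h(z)^{-b}=c_2\int_B\varphi(\zeta)
\frac{(1-|\zeta|^2)^{b+m}}{(1-\ip z\zeta)^{a}}\,dV(\zeta),
$$
and the kernel
$$
K(z,\zeta)=c_2\,h(z)^b\,\varphi(\zeta)\,
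\frac{(1-|\zeta|^2)^{b+m}}{(1-\ip z\zeta)^{a}}
$$
has integral $1$.

Write $\rho=\rho(z,\zeta)$. As $1-|\zeta|\le\min\{\delta(\zeta),\rho\}$ and
$\delta(z)\le2(\rho+\delta(\zeta))$,
$$
\frac{1-|\zeta|}{\delta(\zeta)}\le\frac{2\rho}{\delta(\zeta)+\rho}
\lesssim\frac{\rho}{\delta(z)+\rho}\le1 .
$$
Since $b+m=a+\ell$, Leibniz's rule gives, for $j\le\ell$,
$$
|N^j_zK|\lesssim\sum_{i=0}^j\frac{\delta(z)^{b-j+i}}{\rho^{a+i}}
\Bigl(\frac{\rho}{\delta(z)+\rho}\Bigr)^{a+\ell}
\lesssim\frac{\delta(z)^{b-j}}{(\delta(z)+\rho)^{a}}.
$$
\qed

We now spread the mass that $K(z,\cdot)$ puts at $\zeta$ evenly over
$E_\zeta=E(\zeta,4\delta(\zeta))$. That is, for $z\in B$ and $y\in E$ we
define
$$
k(z,y)=\int_{\{\zeta\in B:\ y\in E_\zeta\}}
\frac{K(z,\zeta)}{\mu(E_\zeta)}\,dV(\zeta).
$$

\begin{proposition}\label{pk}
The function $k$ is holomorphic in $z$, $\int_Ek(z,y)\,d\mu(y)=1$, and
$$
|N^j_zk(z,y)|\lesssim
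\frac{\delta(z)^{b-j}}{\rho(z,y)^b\,\mu(y,\rho(z,y))}
\qquad(0\le j\le\ell).
$$
\end{proposition}

\demo{Proof}
Let $t=\rho(z,y)$. If $y\in E_\zeta$, then
$\rho(\zeta,y)\approx\delta(\zeta)$, so that
$\mu(E_\zeta)\approx\mu(y,\rho(\zeta,y))$ by lemma \ref{lmu}, and
$$
t+\rho(\zeta,y)\lesssim\rho(z,\zeta)+\delta(\zeta)
\lesssim\rho(z,\zeta)+\delta(z).
$$
We apply lemma \ref{lK} on each set $\tau/2<\rho(\zeta,y)\le\tau$, whose
volume is $\lesssim\tau^{n+1}$, and then (\ref{UL}). This bounds the
integral of $|N_z^jK|/\mu(E_\zeta)$ over $\{\zeta:y\in E_\zeta\}$ by a
constant times
$$
\sum_{\tau\in\T}
\frac{\delta(z)^{b-j}\,\tau^{n+1}}{(t+\tau)^{n+1+b}\mu(y,\tau)}
\lesssim\frac{\delta(z)^{b-j}}{t^b\mu(y,t)}
\sum_{\tau\in\T}\min\bigl\{(\tau/t)^{n+1-s},(t/\tau)^b\bigr\},
$$
and the last sum is bounded. The convergence is locally uniform in $z$, so
$k$ is holomorphic and may be differentiated under the integral. By
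Fubini's theorem, $\int_Ek\,d\mu=\int_BK\,dV=1$.\qed

\section{The interpolating function}\label{sext}

Given $F\in\Bpa$, we define
$$
f(z)=\int_Ek(z,y)\,T_yF(z)\,d\mu(y).
$$
As $k$ is bounded for $z$ in compact subsets of $B$, the function $f$ is
holomorphic, and it depends linearly on $F$.

Both its size and its boundary values will be controlled by a single
quantity. For $t\in\T$ and $x,y\in E$, let
\begin{align*}
\pi_t(x,y)&=\Bigl(\frac t{t+\rho(x,y)}\Bigr)^b\frac1{\mu(x,t+\rho(x,y))},\\
A_t(x,y)&=t^\kappa|F(y)|+\sum_{\omega(\gamma)<\alpha}
t^{\omega(\gamma)}|\Delta_\gamma(x,y)|,\\
u_t(x)&=t^\kappa|F(x)|+\int_E\pi_t(x,y)A_t(x,y)\,d\mu(y).
\end{align*}
By lemma \ref{lmu}(a), $\pi_t(x,y)\approx\pi_t(y,x)$. Summing over dyadic
annuli, we see that the integral of $\pi_t$ in either variable is
$\lesssim\sum_{j\ge0}2^{-jb}\lesssim1$.

\begin{lemma}\label{lu}
Let $t\in\T$.
\begin{enumerate}
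\item[{\bf (a)}] If $x\in E$ and $z\in B$ satisfy $\delta(z)\ge t/8$ and
$\rho(z,x)\le34t$, then
$$
|f(z)-T_xF(z)|\lesssim u_t(x),\qquad|R^\ell f(z)|\lesssim t^{-\ell}u_t(x).
$$
\item[{\bf (b)}] We have
$\displaystyle\sum_{t\in\T}\int_Eu_t^p\,W_t\,d\mu\lesssim\|F\|^p$.
\end{enumerate}
\end{lemma}

\demo{Proof of (a)}
Here $\delta(z)\approx\rho(z,x)\approx t$. As $\rho(z,y)\ge\delta(z)$, the
triangle inequality gives $\rho(z,y)\approx t+\rho(x,y)$ for all $y\in E$.
By proposition \ref{pk},
\begin{equation}\label{kt}
|N^jk(z,y)|\lesssim t^{-j}\pi_t(x,y)\qquad(j\le\ell).
\end{equation}
Expand the polynomial $T_yF-T_xF$ in the coordinates $w=w(\cdot,x)$. If
$\omega(\gamma)<\alpha$, the coefficient of $w^\gamma$ is
$-\Delta_\gamma(x,y)/\gamma!$. The finitely many other monomials have
$\omega(\gamma)\ge\kappa$ and come from $T_yF$ alone, so their coefficients
are $O(|F(y)|)$. At the point $z$ we have $|w_n|\lesssim t$ and
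$\sum_{i<n}|w_i|^2\le1-|\ip zx|^2\lesssim t$. Since $Nw_i=w_i$ for $i<n$
and $Nw_n=w_n-1$, it follows that
$|N^jw^\gamma|\lesssim t^{\omega(\gamma)-j}$. Thus
\begin{equation}\label{Tt}
|N^j(T_yF-T_xF)(z)|\lesssim t^{-j}A_t(x,y)\qquad(j\le\ell).
\end{equation}
Because $k$ has integral $1$,
$$
f-T_xF=\int_Ek(\cdot,y)\,(T_yF-T_xF)\,d\mu(y).
$$
So (\ref{kt}), (\ref{Tt}) and Leibniz's rule give
$|N^j(f-T_xF)(z)|\lesssim t^{-j}u_t(x)$ for $j\le\ell$. Finally,
$|R^\ell T_xF(z)|\lesssim|F(x)|\lesssim t^{-\ell}u_t(x)$, as
$\kappa\le\ell$.\qed

\demo{Proof of (b)}
By H\"older's inequality,
$$
u_t(x)^p\lesssim t^{\kappa p}|F(x)|^p+\int_E\pi_t(x,y)A_t(x,y)^pd\mu(y).
$$
Since $W_t\lesssim t^{-\alpha'p}$ and $\kappa>\alpha'$, the terms
containing $|F(x)|$ or $|F(y)|$ contribute at most a constant times
$$
\sum_{t\in\T}t^{(\kappa-\alpha')p}\int_E|F|^pd\mu\lesssim\|F\|^p .
$$
For the term containing $\Delta_\gamma$, let $\rho=\rho(x,y)>0$ and
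$\omega=\omega(\gamma)$. We have
$\pi_t(x,y)\le\min\{1,(t/\rho)^b\}/\mu(x,\rho)$, so lemma \ref{lmu}(c)
gives
$$
\sum_{t\in\T}t^{\omega p}W_t(x)\pi_t(x,y)\lesssim
\rho^{\omega p}\frac{W_\rho(x)}{\mu(x,\rho)}
\Bigl(\sum_{t<\rho}(t/\rho)^{b+(\omega-\alpha')p}
+\sum_{t\ge\rho}(\rho/t)^{(\alpha-\omega)p}\Bigr).
$$
Both sums are bounded, as $b>\alpha'p$ and $\omega<\alpha$. What is left is
the weight of $|\Delta_\gamma|^p$ in (\ref{norm}).\qed

\subsection*{Proof of theorem \ref{text}}

\demo{The restriction of $f$}
As $W_t\gtrsim t^{-\alpha p}$, lemma \ref{lu}(b) shows that the series
$\sum_t(t^{-\alpha}u_t(x))^p$ converges for $\mu$-almost every $x$. Fix
such an $x$. Let $0<\tau<1$, and take $t\in\T$ with $\tau\le t<2\tau$. On
the polydisc
$$
|w_j(z,x)|^2\le\tau/(4n)\quad(j<n),\qquad|w_n(z,x)-\tau|\le\tau/4,
$$
which is centered at $(1-\tau)x$, we have
$|z|^2\le(1-3\tau/4)^2+\tau/4\le1-\tau/2$. Hence
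$\delta(z)\ge1-|z|\ge t/8$ and $\rho(z,x)\le2t$ there. By lemma
\ref{lu}(a) and Cauchy's estimates, for $\omega(\gamma)<\alpha$,
$$
\bigl|D^\gamma_x(f-T_xF)((1-\tau)x)\bigr|\lesssim
t^{-\omega(\gamma)}u_t(x)\longrightarrow0\qquad(\tau\to0).
$$
Since $D^\gamma_x(T_xF)(x)=F_\gamma(x)$, the restriction of $f$ is $F$.

\demo{The norm of $f$}
Let $\xi\in S\setminus E$; recall that $\sigma(E)=0$. Split $[0,1)$ into
the sets $I_t=\{r:t/2<\delta(r\xi)\le t\}$, $t\in\T$. If $r\in I_t$, then
$1-r\le t$ and $\delta(\xi)\le4t$, and lemma \ref{lu}(a) applies to
$z=r\xi$ and to every $x\in E(\xi,16t)$. Taking the mean over these $x$,
with the help of lemma \ref{lmu}(b), we get
$$
|R^\ell f(r\xi)|\lesssim t^{-\ell}v_t(\xi),\qquad
v_t(\xi)^p=\int_{E(\xi,16t)}u_t(x)^p\frac{d\mu(x)}{\mu(x,t)} .
$$
The integral of $(1-r^2)^{(\ell-\beta)q-1}$ over $I_t$ is
$\lesssim t^{(\ell-\beta)q}$. Therefore
\begin{align*}
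\Bigl(\int_0^1(1-r^2)^{(\ell-\beta)q-1}|R^\ell f(r\xi)|^qdr\Bigr)^{p/q}
&\lesssim\Bigl(\sum_{t\ge\delta(\xi)/4}\bigl(t^{-\beta}v_t(\xi)\bigr)^q
\Bigr)^{p/q}\\
&\lesssim\sum_{t\in\T}\Bigl(\frac t{\delta(\xi)}\Bigr)^\varepsilon
t^{-\beta p}v_t(\xi)^p .
\end{align*}
For the last step, call the final sum $\Sigma$. Then
$t^{-\beta}v_t(\xi)\le\Sigma^{1/p}(\delta(\xi)/t)^{\varepsilon/p}$ for each
$t$, and we sum a geometric series. Now we integrate over $S$, and use
Fubini's theorem, (\ref{aik}) and lemma \ref{lu}(b):
\begin{align*}
\|f\|^p_{p,q,\beta}
&\lesssim\sum_{t\in\T}\int_E\frac{t^{-\beta p}u_t(x)^p}{\mu(x,t)}
\int_{\rho(\xi,x)<16t}\Bigl(\frac t{\delta(\xi)}\Bigr)^\varepsilon
d\sigma(\xi)\,d\mu(x)\\
&\lesssim\sum_{t\in\T}\int_Eu_t^p\,W_t\,d\mu\lesssim\|F\|^p .
\end{align*}
This proves the theorem.\qed

\demo{Remark}
It is observed in \cite{Gud} that for $\alpha<\frac12$ the extension
theorem needs no condition on the interval $[\alpha,\alpha']$. The same is
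true of our proof. In that case the polynomials $T_yF$ are constants, so no
monomials of higher weight appear in (\ref{Tt}), and this section goes
through with $\kappa=\ell$.

\end{document}
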